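\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Hyperbolic Matrices over the Free Skew Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize square matrices of noncommutative rational functions which have real eigenvalues at all hermitian points of a free spectrahedron. Such a matrix is similar to a block triangular one whose diagonal blocks are self-adjoint with respect to positive forms. This gives exact sum of squares certificates for real and for nonnegative spectrum, and definite determinantal representations for dimension-free hyperbolic polynomials.
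\end{abstract}
\maketitle

\section{Introduction}

The usual reason for a matrix $F$ to have real eigenvalues is a \textit{symmetrizer}, that is, a matrix $S$ with
\begin{align*}
S\succ0,\qquad SF=F^*S.
\end{align*}
When $F$ depends on parameters, one asks whether $S$ can be chosen to depend on them algebraically. P.~Lax \cite{Lax} showed that a constant $S$ need not exist for a linear family. For commuting parameters a rational answer goes back to Hermite, whose quadratic form symmetrizes the companion matrix of a polynomial with distinct real roots (see \cite{NPT}). The entries of this form are traces of powers of $F$. They are not available when the parameters are hermitian matrices of unspecified size, and one wants a single formula for all sizes.\footnote{The ground field is $\C$ unless another one is named. Variables $x_i$ are hermitian, and the variable $t$ is central and real, so that $x_i^*=x_i$ and $t^*=t$.}

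In this dimension-free setting the positivity of \textit{hermitian} expressions is well understood. J.~W.~Helton \cite{Helton} and S.~McCullough \cite{McCullough} proved that positive noncommutative polynomials are sums of hermitian squares. J.~Vol\v ci\v c \cite{Volcic} extended this to rational functions on free spectrahedra, and operator coefficients are treated in \cite{JKV}.

Much less is known without symmetry. F.~Garbe and F.~Wei \cite{GW} recently described the \textit{words} with real or nonnegative spectrum, answering questions of E.~Lieb and S.~Pierce and a conjecture of C.~Hillar and C.~Johnson \cite{HJ}. They leave open the problem of an algebraic certificate for sums of words. It was shown by E.~Shamovich and J.~Vol\v ci\v c \cite{SV} for polynomials, and by I.~Klep and J.~Vol\v ci\v c \cite{KV} for rational functions, that isospectral elements are conjugate in the free skew field. For a scalar function $f$ with real spectrum at all hermitian tuples this gives some $s\neq0$ with $sf=f^*s$, but says nothing about the sign of $s$.

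In this paper we solve the symmetrization problem for square matrices of any size over the free skew field, on any free spectrahedron (see Theorem \ref{th:Main}). The question of \cite{GW} is the case of a $1\times1$ polynomial matrix. For larger matrices the symmetrizer exists only after triangularization, and its signs are governed by a real algebraic curve which can have any genus.

In Section \ref{sec:Pencils} we study real zeros of families of linear pencils. The main tool is the principle of M.~G.~Krein \cite{Krein} that colliding eigenvalues of opposite signature can leave the real axis. Direct sums allow us to make any two equal eigenvalues collide. In Section \ref{sec:Construction} we assemble this local information on the spectral curve and obtain the symmetrizer from a sum of residues, in analogy with the form of Hermite. Examples are collected in Section \ref{sec:Examples}.

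\section{Symmetrizable matrices}

Let $\F$ be the free skew field on $x_1,\dots,x_g$ with its antilinear involution. A \textit{pencil} is a square matrix $N=N_0+\sum_{i=1}^gN_ix_i$. Its value at a tuple $X$ of $n\times n$ matrices is $N(X)=N_0\otimes1+\sum_iN_i\otimes X_i$. Fix a hermitian pencil $M$ for which the set
\begin{align*}
\Omega=\{X\text{ a hermitian tuple of any size}\;|\;M(X)\succ0\}
\end{align*}
is nonempty. For $M=1$ we get all hermitian tuples, and for $M=\mathrm{diag}(x_1,\dots,x_g)$ the positive definite ones. The set $\Omega$ is closed under direct sums and under compressions to subspaces. In each size it is nonempty, open and convex, hence Zariski dense among all complex tuples.

We use the following standard facts \cite{Cohn,KVV}. Finitely many rational expressions representing elements of $\F$ have a common domain. This domain is Zariski open in each size, closed under direct sums, and nonempty in all sizes divisible by some $n_0$. We say that a property holds for \textit{generic} $X$ if it holds on the intersection of $\Omega$ with such a domain. A matrix over $\F$ is zero (respectively invertible) if and only if its generic values are. Every matrix over $\F$ can be written as $CL^{-1}B$, where $B,C$ are constant and $L$ is a pencil invertible over $\F$.

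\begin{definition}
A matrix $F\in Mat_k(\F)$ is called
\begin{enumerate}[\rm(i)]
\item \textbf{hyperbolic}, if all eigenvalues of $F(X)$ are real for generic $X$;
\item \textbf{positive}, if $F=F^*$ and $F(X)\succeq0$ for generic $X$;
\item \textbf{symmetrizable}, if $SF=F^*S$ for some positive invertible $S\in Mat_k(\F)$.
\end{enumerate}
\end{definition}

For every $X\in\Omega$ the tuple $X^{\oplus n_0}$ is a limit of generic ones. Hence in (i) and (ii) one can equally require the condition at every $X\in\Omega$ where $F$ is defined.

Positivity is an algebraic notion. Hermitian matrices over $\F$ are congruent to diagonal ones, and by the Positivstellensatz of \cite{Volcic} a hermitian element of $\F$ is positive if and only if it has the form
\begin{align}
\sum_ir_i^*r_i+\sum_jv_j^*Mv_j,
\label{eq:QuadraticModule}
\end{align}
with $r_i\in\F$ and columns $v_j$ over $\F$. (In \cite{Volcic} the pencil $M$ is monic, which is achieved by a translation and a congruence.)

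\begin{theorem}
\label{th:Main}
For $F\in Mat_k(\F)$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $F$ is hyperbolic.
\item $F$ is similar over $\F$ to a block upper triangular matrix with diagonal blocks $F_1,\dots,F_r$ such that
\begin{align*}
S_jF_j=F_j^*S_j,
\end{align*}
where each $S_j$ is diagonal with nonzero diagonal entries of the form (\ref{eq:QuadraticModule}).
\item There are $S,H\in Mat_k(\F)$, with $S$ positive invertible and $H$ hermitian, such that for generic $X$
\begin{align*}
\det\big(t-F(X)\big)\,\det S(X)=\det\big(tS(X)-H(X)\big).
\end{align*}
\end{enumerate}
\end{theorem}

To get (c) from (b) take $S=\bigoplus S_j$ and $H=\bigoplus S_jF_j$. Statement (c) implies (a) because $S(X)\succ0$ for generic $X$. The implication (a)$\Rightarrow$(b) is proved in Section \ref{sec:Residues}.

\begin{corollary}
A matrix $F$ has nonnegative spectrum for generic $X$ if and only if it is similar to a block triangular matrix whose diagonal blocks are products $T_jH_j$ of two positive matrices, with $T_j$ invertible. In particular, an element of $\F$ has nonnegative spectrum if and only if it is a product of two elements of the form (\ref{eq:QuadraticModule}).
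\end{corollary}
\begin{proof}
Put $T_j=S_j^{-1}$ and $H_j=S_jF_j$. At a generic point $F_j$ is similar to $S_j^{-1/2}H_jS_j^{-1/2}$, so its spectrum is nonnegative exactly when $H_j\succeq0$. Conversely, a product of two positive semidefinite matrices has nonnegative spectrum.
\end{proof}

\begin{corollary}
A matrix $F$ is symmetrizable if and only if it is hyperbolic and $\F^k$ is a direct sum of minimal $F$-invariant subspaces.
\end{corollary}
\begin{proof}
If $S$ is a symmetrizer, then $v^*Sv\neq0$ for $v\neq0$. Hence the $S$-orthogonal complement of an invariant subspace is an invariant complement. Conversely, on a minimal invariant subspace there is only one block in (b).
\end{proof}

\begin{corollary}
Let $p(t)=t^d+a_1t^{d-1}+\dots+a_d$ with $a_j\in Mat_k(\F)$. Then $\det p(t,X)$ has only real roots for generic $X$ if and only if
\begin{align*}
\det p(t,X)=\det\big(tS(X)-H(X)\big)\big/\det S(X)
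\end{align*}
for some $S,H\in Mat_{kd}(\F)$ with $S$ positive invertible and $H$ hermitian.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th:Main} to the companion matrix of $p$.
\end{proof}

\begin{remark}
A variable without symmetry is covered by writing it as $x_1+ix_2$, and a unitary one by the Cayley transform. For polynomials with real coefficients it makes no difference whether one substitutes complex matrices or real ones, since a complex matrix can be realized as a real matrix of twice the size.
\end{remark}

\section{Real zeros of linear pencils}
\label{sec:Pencils}

\subsection{Simple pencils}

Let $N$ be an $m\times m$ pencil over a field $K$ of characteristic zero. We call it \textit{full} if $N(X)$ is invertible for some tuple $X$ over $K$. In this case every subspace $U\subset K^m$ satisfies
\begin{align*}
\dim\sum_{i=0}^gN_iU\geqslant\dim U.
\end{align*}
We call $U$ \textit{tight} if equality holds. A tight subspace puts $N$ in block triangular form with full square diagonal blocks.

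A morphism $N\rightarrow N'$ is a pair of constant matrices $(\alpha,\beta)$ with $\beta N=N'\alpha$. Full pencils form an abelian category of finite length in which subobjects correspond to tight subspaces. They are semistable representations of a Kronecker quiver \cite{King}. We call $N$ \textit{simple} if it is a simple object. Over $\C$, passing to orthogonal complements shows that $N^*$ is simple whenever $N$ is.

Now let $K=\C$. For $\xi=\sum_ae_a\otimes\xi_a\in\C^m\otimes\C^n$ denote by $\supp\xi$ the smallest subspace $U$ with $\xi\in U\otimes\C^n$. We say that $\xi$ has \textit{full support} if $U=\C^m$, that is, if $\xi_1,\dots,\xi_m$ are linearly independent. For a tuple $H$ of rectangular matrices put
\begin{align*}
b(H)=\sum_{i=1}^gN_i\otimes H_i.
\end{align*}

\begin{lemma}
\label{lemm:Coupling}
Let $N$ be full, and let $X,X'$ be tuples of possibly different sizes.
\begin{enumerate}[\rm(i)]
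\item If $N(X)\xi=0$, then $N_0\supp\xi\subset\sum_{i\geqslant1}N_i\supp\xi$.
\item If $\eta^*N(X')=0$ with $\eta\neq0$, and $\xi$ has full support, then $\eta^*b(H)\xi\neq0$ for some $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) apply linear functionals on $\C^n$ to the equation $N(X)\xi=0$. In (ii) the vectors $H_i\xi_a$ can be prescribed arbitrarily. If the claim fails, then $\eta^*(N_i\otimes1)=0$ for $i\geqslant1$, and then also for $i=0$. So all $N_i^*$ annihilate $\supp\eta$, which is impossible for a full pencil.
\end{proof}

\subsection{Regular zeros}

Let $\Delta\subset\C$ be an open disc with real center.

\begin{definition}
A family $N(\lambda)$ of simple pencils, holomorphic near $\overline\Delta$, is \textbf{admissible} if
\begin{enumerate}[\rm(i)]
\item there is $Z\in\Omega$ such that $N(\lambda,Z)$ is invertible for all $\lambda\in\overline\Delta$;
\item for every $X\in\Omega$ the function $\det N(\,\cdot\,,X)$ either vanishes identically or has only real zeros in $\Delta$.
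\end{enumerate}
A zero $\lambda$ of $\det N(\,\cdot\,,X)$ is \textbf{regular} if it is simple and the kernel of $N(\lambda,X)$ is spanned by a vector with full support.
\end{definition}

We write $\dot N$ for the derivative in $\lambda$. Recall that a zero is simple if and only if the right and left kernels are spanned by single vectors $\xi,\eta$ with $\eta^*\dot N\xi\neq0$. Regular zeros persist under small perturbations of $X$ and under adding copies of $Z$.

The next lemma is a local relative of the irreducibility theorem for determinants of simple pencils due to J.~W.~Helton, I.~Klep and J.~Vol\v ci\v c \cite{HKV}.

\begin{lemma}
\label{lemm:Regular}
Let $N$ be admissible, and let $X\in\Omega$ be such that $N(\lambda,X)$ is invertible on $\partial\Delta$. For every $\delta>0$ there are $j\geqslant1$ and $Y\in\Omega$ with $\|Y-X\oplus Z^{\oplus j}\|<\delta$ such that all zeros of $\det N(\,\cdot\,,Y)$ in $\Delta$ are regular. Their number equals the number of zeros of $\det N(\,\cdot\,,X)$ in $\Delta$, counted with multiplicity.
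\end{lemma}
\begin{proof}
Let $\mathcal U$ be the union over $j\geqslant1$ of the open $\delta$-neighbourhoods of $X\oplus Z^{\oplus j}$ among hermitian tuples, in the operator norm. The norms of $M(X\oplus Z^{\oplus j})^{-1}$ and of $N(\lambda,X\oplus Z^{\oplus j})^{-1}$ on $\partial\Delta$ do not depend on $j$. So, decreasing $\delta$, we can assume that $\mathcal U\subset\Omega$ and that the number of zeros in $\Delta$, with multiplicity, is constant on $\mathcal U$.

Given a zero $\lambda$ for $Y\in\mathcal U$, take a basis $\xi^1,\dots,\xi^s$ of $\ker N(\lambda,Y)$. Regard it as a single vector $\boldsymbol\xi$ in the kernel of $\mathbf N=N^{\oplus s}$. Call $\dim\supp\boldsymbol\xi$ the \textit{width} of the zero; it does not depend on the basis. Choose $Y\in\mathcal U$ by the following rules, in this order:
\begin{itemize}
\item the number of distinct zeros is maximal;
\item the sum of the dimensions of the kernels is minimal;
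\item the sum of the widths is maximal.
\end{itemize}
Then $Y\oplus Z$ is extremal as well. By semicontinuity, a small perturbation of $Y$ or $Y\oplus Z$ preserves the multiplicity, the dimension of the kernel and the width of each zero. In particular the zeros and the kernels vary real analytically.

Fix a zero $\lambda$ and put $U=\supp\boldsymbol\xi$. Consider the perturbation
\begin{align*}
\begin{pmatrix}Y_i&\varepsilon H_i^*\\ \varepsilon H_i&Z_i\end{pmatrix},\qquad 1\leqslant i\leqslant g.
\end{align*}
The perturbed vector has the form $(\boldsymbol\xi_\varepsilon,\varepsilon\boldsymbol\zeta_\varepsilon)$, where
\begin{align*}
\boldsymbol\xi_\varepsilon\rightarrow\boldsymbol\xi,\qquad \boldsymbol\zeta_\varepsilon\rightarrow-\mathbf N(\lambda,Z)^{-1}\,\mathbf b(H)\,\boldsymbol\xi\qquad(\varepsilon\rightarrow0).
\end{align*}
For $\varepsilon\neq0$ it has the same support as $(\boldsymbol\xi_\varepsilon,\boldsymbol\zeta_\varepsilon)$. Since the width does not grow, the limit of $\boldsymbol\zeta_\varepsilon$ lies in $U\otimes\C^{n'}$, where $n'$ is the size of $Z$. As $H$ varies, the vectors $\mathbf b(H)\boldsymbol\xi$ span $W\otimes\C^{n'}$ with $W=\sum_{i\geqslant1}\mathbf N_i(\lambda)U$. Hence $\dim W\leqslant\dim U$, and $U$ is tight by Lemma \ref{lemm:Coupling}(i).

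Since $N(\lambda)$ is simple, a tight subspace for $N(\lambda)^{\oplus s}$ has the form $\C^m\otimes U'$ with $U'\subset\C^s$. Linear independence of $\xi^1,\dots,\xi^s$ forces $U'=\C^s$. Thus every nonzero vector $\xi\in\ker N(\lambda,Y)$ has full support.

Let $\eta\neq0$ be in the left kernel. Differentiating the kernel equation along $Y+\varepsilon H$, with $H$ hermitian, we get
\begin{align}
\eta^*b(H)\xi=-\frac{d\lambda}{d\varepsilon}\;\eta^*\dot N(\lambda,Y)\xi.
\label{eq:Variation}
\end{align}
Hermitian tuples span all tuples over $\C$. So by Lemma \ref{lemm:Coupling}(ii) the left side is nonzero for some hermitian $H$. It follows that $\eta^*\dot N\xi\neq0$ for every nonzero $\xi$ in the kernel. Therefore $s=1$ and the zero is simple.
\end{proof}

\subsection{Self-duality}

\begin{lemma}
\label{lemm:SelfDual}
If an admissible family has a regular zero $\lambda$ at some $X\in\Omega$, then $N(\lambda)$ is isomorphic to $N(\lambda)^*$.
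\end{lemma}
\begin{proof}
Write $N_i$ for $N_i(\lambda)$, and normalize the kernel vectors by $\eta^*\dot N\xi=1$. The zero stays real under hermitian perturbations. So (\ref{eq:Variation}) shows that
\begin{align*}
\eta^*b(H)\xi=\sum_i\mathrm{Tr}(H_iD_i),\qquad D_i=\sum_{a,c}(N_i)_{ac}\,\xi_c\eta_a^*,
\end{align*}
is real for all hermitian $H$. This means that $D_i=D_i^*$ for $i\geqslant1$.

In particular the image of $D_i^*$ lies in $V=\mathrm{Span}(\xi_1,\dots,\xi_m)$. As the $\xi_c$ are independent, $(N_i^*\otimes1)\eta\in\C^m\otimes V$ for $i\geqslant1$. By Lemma \ref{lemm:Coupling}(i) and fullness, the images of $N_1,\dots,N_g$ span $\C^m$. Hence $\eta\in\C^m\otimes V$, so $\eta=(G^*\otimes1)\xi$ for a nonzero matrix $G$. Now
\begin{align*}
D_i=\sum_{a,c}(GN_i)_{ac}\,\xi_c\xi_a^*,
\end{align*}
and $GN_i$ is hermitian for $i\geqslant1$.

The vector $\xi$ is annihilated both by $(GN)(X)$ and by its adjoint. Their difference is $(GN_0-N_0^*G^*)\otimes1$, so $GN_0$ is hermitian too. Thus $(G^*,G)$ is a nonzero morphism between the simple pencils $N(\lambda)$ and $N(\lambda)^*$.
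\end{proof}

\subsection{Signature}

Suppose now that $N(\lambda)$ is hermitian for real $\lambda$. The \textit{type} of a vector $\xi\in\ker N(\lambda,X)$, for real $\lambda$, is the real number
\begin{align*}
\tau(\xi)=\xi^*\dot N(\lambda,X)\xi.
\end{align*}
At a regular zero it is nonzero, and its sign is the Krein signature.

\begin{proposition}
\label{prop:Signature}
Let $N$ be admissible and hermitian, and let $\lambda$ be a regular zero of positive type at $X\in\Omega$. Then $\tau(\xi')\geqslant0$ for all $X'\in\Omega$ and all $\xi'\in\ker N(\lambda,X')$.
\end{proposition}
\begin{proof}
Let $\xi$ span $\ker N(\lambda,X)$, and suppose that $\tau(\xi')<0$. We first show that $\lambda$ can be assumed to be a simple zero at $X'$.

Replacing $(X',\xi')$ with $(X'\oplus X,\,\xi'\oplus\varepsilon\xi)$, we can assume that $\xi'$ has full support. Adding copies of $Z$ to $X$, and copies of a scalar point of $\Omega$ to $X'$, we can assume that $X$ and $X'$ have the same size $n$.

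Put $\xi^0=\sum_{a\leqslant m}e_a\otimes e_a$. Consider the convex set $\mathcal C$ of hermitian tuples $\Theta=(\Theta_0,\dots,\Theta_g)$ of size $n$ with
\begin{align*}
\Theta_0\succ0,\qquad\sum_{i=0}^gM_i\otimes\Theta_i\succ0,\qquad\Big(\sum_{i=0}^gN_i(\lambda)\otimes\Theta_i\Big)\xi^0=0.
\end{align*}
Choose $Q\in GL_n(\C)$ with $Qe_a=\xi_a$ for $a\leqslant m$. Then $(Q^*Q,Q^*X_1Q,\dots,Q^*X_gQ)$ lies in $\mathcal C$. The pair $(X',\xi')$ gives a point of $\mathcal C$ in the same way. Conversely, $\Theta\in\mathcal C$ gives the tuple $(\Theta_0^{-1/2}\Theta_i\Theta_0^{-1/2})_i\in\Omega$ together with a kernel vector. These passages preserve the dimension of the kernel, and the type is a linear function of $\Theta$.

The kernel is one-dimensional at the first point of $\mathcal C$, hence at all but finitely many points of the segment joining the two. Near the second point the type is negative. So we can indeed assume that $\lambda$ is a simple zero at $X'$.

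By Lemma \ref{lemm:Coupling}(ii) there is $H$ with $\kappa=\xi'^*b(H)\xi\neq0$. For small real $\varepsilon$ the tuple
\begin{align*}
Y^\varepsilon_i=\begin{pmatrix}X_i&\varepsilon H_i^*\\ \varepsilon H_i&X'_i\end{pmatrix}
\end{align*}
lies in $\Omega$. The hermitian matrix $N(\lambda,Y^0)$ has a two-dimensional kernel spanned by $\xi$ and $\xi'$. Taking the Schur complement onto this kernel we find
\begin{align*}
\lim_{\varepsilon\rightarrow0}\varepsilon^{-2}\det N(\lambda+\varepsilon\mu,Y^\varepsilon)=c\,\big(\mu^2\tau(\xi)\tau(\xi')-|\kappa|^2\big),\qquad c\neq0,
\end{align*}
locally uniformly in $\mu\in\C$. The right side has two nonreal roots. By the theorem of Hurwitz, $\det N(\,\cdot\,,Y^\varepsilon)$ has an isolated nonreal zero in $\Delta$ for small $\varepsilon\neq0$. This contradicts admissibility.
\end{proof}

\section{Construction of the symmetrizer}
\label{sec:Construction}

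Theorem \ref{th:Main} will follow by induction from the next statement.

\begin{proposition}
\label{prop:Key}
If $F\in Mat_k(\F)$ is hyperbolic and $k\geqslant1$, then there is a nonzero positive $T\in Mat_k(\F)$ with $FT=TF^*$.
\end{proposition}

If $Fv=\lambda v$ for a nonzero column $v$ over $\F$ and some $\lambda\in\C$, then $\lambda$ is real and we take $T=vv^*$. So from now on we assume that
\begin{align}
F-\lambda\ \text{ is invertible over $\F$ for every }\lambda\in\C.
\label{eq:NoConstant}
\end{align}

\subsection{Linearization}

Write $F=CL^{-1}B$ and put $\mathcal D=\{X\in\Omega\,|\,\det L(X)\neq0\}$. Over the field $K=\C(t)$ consider the full pencil
\begin{align*}
\mathcal L=\begin{pmatrix}L&B\\C&t\end{pmatrix},\qquad \det\mathcal L(t,X)=\det L(X)\,\det\big(t-F(X)\big)\quad(X\in\mathcal D).
\end{align*}
Multiplying $\mathcal L$ on both sides by invertible matrices over $K$, we bring it to block upper triangular form with simple diagonal blocks. Let $\Lambda_0\subset\C$ be a finite set, stable under conjugation, which contains the poles of these two matrices and of their inverses.

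Call a diagonal block \textit{active} if its determinant vanishes at some $(\lambda,X)$ with $\lambda\notin\Lambda_0$ and $X\in\mathcal D$. Such a $\lambda$ is an eigenvalue of $F(X)$. By (\ref{eq:NoConstant}), for generic $X$ no eigenvalue of $F(X)$ lies in $\Lambda_0$, so active blocks exist. Let $N$ be the first active block, and let $N^0$ be the (possibly empty) part of the matrix formed by the preceding blocks. There are matrices $\alpha_i,\beta_i$ over $K$, with $(\alpha_0\ \alpha_1)$ injective at each $\lambda\notin\Lambda_0$, such that
\begin{align*}
\mathcal L\alpha_0=\beta_0N^0,\qquad\mathcal L\alpha_1=\beta_0N^{01}+\beta_1N.
\end{align*}

Put $\alpha_2=\alpha_1-\alpha_0(N^0)^{-1}N^{01}$, so that $\mathcal L\alpha_2=\beta_1N$. Let $\Gamma$ consist of the last $k$ rows of $\alpha_2$, and let $\Gamma'=(-CL^{-1}\ \ 1)\beta_1$. Then
\begin{align}
(t-F)\,\Gamma=\Gamma'N.
\label{eq:Intertwining}
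\end{align}
For $X\in\mathcal D$ both $\Gamma(t,X)$ and $\Gamma'(t,X)$ are holomorphic on $\C\setminus\Lambda_0$. Moreover, for $\lambda\notin\Lambda_0$,
\begin{align}
N(\lambda,X)\zeta=0,\quad\zeta\neq0\qquad\Longrightarrow\qquad\Gamma(\lambda,X)\zeta\neq0.
\label{eq:Injective}
\end{align}
Indeed, $\alpha_2\zeta$ is a nonzero vector in the kernel of $\mathcal L(\lambda,X)$, and $L(X)$ is invertible.

Below $\Lambda\supset\Lambda_0$ is a finite set stable under conjugation. We enlarge it finitely many times, and it will contain the poles of all matrices over $K$ that we introduce. We will also multiply $N$ on the left by invertible matrices over $K$. This changes only $\Gamma'$ in (\ref{eq:Intertwining}).

\begin{lemma}
\label{lemm:Moving}
For every such $\Lambda$, and in any prescribed generic set, there is a tuple $X$ for which $\det N(\,\cdot\,,X)$ has a real zero outside $\Lambda$.
\end{lemma}
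\begin{proof}
Take $(\lambda,X)$ as in the definition of an active block. The zero $\lambda$ is isolated, since $\det\mathcal L(\,\cdot\,,X)\not\equiv0$. Hence every generic tuple close to a suitable $X^{\oplus n_0}$ has a zero close to $\lambda$. This zero is an eigenvalue of $F$, so it is real. By (\ref{eq:NoConstant}) it avoids $\Lambda$.
\end{proof}

\subsection{Spectral curve}

The algebra $E$ of endomorphisms of the simple pencil $N$ is a finite dimensional division algebra over $\C(t)$. By the theorem of Tsen it is a field. So $E$ is the function field of a compact Riemann surface $\Sigma$ with a map $t:\Sigma\rightarrow\mathbb P^1$. We write $e\in E$ as a pair $(\alpha_e,\beta_e)$.

\begin{lemma}
\label{lemm:Curve}
After enlarging $\Lambda$, the map $t$ is unramified over $\C\setminus\Lambda$, and for $\lambda\notin\Lambda$
\begin{align*}
N(\lambda)=\bigoplus_{t(P)=\lambda}N_P,
\end{align*}
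where the pencils $N_P$ are simple and pairwise non-isomorphic. The source $U_P$ of $N_P$ is the eigenspace on which $\alpha_e$ acts by $e(P)$. On a small disc around any real $\lambda_0\notin\Lambda$, each branch of $t^{-1}$ gives an admissible family.
\end{lemma}
\begin{proof}
The socle of $N\otimes_K\overline K$ is Galois invariant, so it is defined over $K$ and equals the whole pencil. Thus $N\otimes_K\overline K$ is semisimple, and its endomorphism algebra $E\otimes_K\overline K$ is commutative. Its simple summands are therefore pairwise non-isomorphic. They are the eigenspaces of a primitive element of $E$. Having no proper nonzero tight subspace and admitting no nonzero morphism are Zariski open conditions, and a full pencil stays full at all but finitely many points. So this description specializes to all but finitely many $\lambda$.

By (\ref{eq:NoConstant}), $\lambda_0$ is not an eigenvalue of $F(Z)$ for generic $Z$. This gives condition (i) of admissibility on a small disc. An isolated nonreal zero at some $X\in\Omega$ would persist at generic tuples near $X^{\oplus n_0}$, and would be an eigenvalue of $F$. This gives condition (ii).
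\end{proof}

\begin{lemma}
\label{lemm:Hermitian}
There is an invertible matrix $G$ over $K$ such that $GN$ is hermitian.
\end{lemma}
\begin{proof}
By Lemmas \ref{lemm:Moving}, \ref{lemm:Regular} and \ref{lemm:SelfDual}, outside any finite set there is a real $\lambda$ with $N_P\cong N_P^*$ for some $P$ over $\lambda$. Hence the linear system $\beta N=N^*\alpha$ has a nonzero solution at infinitely many real values of $t$. It follows that it has a nonzero solution over $K$.

Taking adjoints gives $\alpha^*N=N^*\beta^*$. So $G=c\beta+\bar c\alpha^*$ satisfies $GN=N^*G^*$ for all $c\in\C$, and $G\neq0$ for $c=1$ or $c=i$. A nonzero morphism between simple pencils is invertible.
\end{proof}

Replace $N$ by $GN$, so that $N=N^*$. Then $(\alpha,\beta)\mapsto(\beta^*,\alpha^*)$ is an antilinear involution $e\mapsto e^\sigma$ of $E$ which fixes $t$. It defines a real structure $\sigma$ on $\Sigma$, with $e^\sigma(P)=\overline{e(\sigma P)}$. For real $\lambda\notin\Lambda$, $u\in U_P$ and $u'\in U_{P'}$ we have
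\begin{align*}
e(P)\,u'^*N_iu=u'^*N_i\alpha_eu=(\beta_e^*u')^*N_iu=e(\sigma P')\,u'^*N_iu.
\end{align*}
So $U_P$ and $U_{P'}$ are orthogonal with respect to all $N_i$ unless $P'=\sigma P$.

On a small disc around a real $\lambda_0\notin\Lambda$, choose a holomorphic basis $A_P(t)$ of $U_P$ for each branch $P$. Put $A=(A_P)_P$ and $A^*(t)=A(\bar t)^*$. The only nonzero blocks of $A^*NA$ are
\begin{align*}
\widetilde N_P=A_{\sigma P}^*\,N\,A_P\cong N_P,
\end{align*}
and $\widetilde N_P^*=\widetilde N_{\sigma P}$.

If $\sigma P\neq P$, then $\widetilde N_P(\lambda,X)$ is invertible for all $X\in\mathcal D$. Otherwise Lemmas \ref{lemm:Regular} and \ref{lemm:SelfDual} would give $N_P\cong N_P^*\cong N_{\sigma P}$ at a real point of the disc, contrary to Lemma \ref{lemm:Curve}.

If $\sigma P=P$, then $\widetilde N_P$ is a hermitian admissible family. A kernel vector $\xi$ of $\widetilde N_P(\lambda,X)$ gives a kernel vector $\zeta=A_P\xi$ of $N(\lambda,X)$, and $\tau(\xi)=\zeta^*\dot N\zeta$. In particular the type does not depend on the choice of $A_P$.

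\subsection{Choice of signs}

We need a theorem of E.~Witt \cite{Witt} (see also \cite[\S9]{Prestel}). It states that for every semialgebraic subset $\Sigma_-$ of the set $\Sigma(\R)$ of real points of a smooth projective real curve, there is a nonzero real rational function which is negative on $\Sigma_-$ and positive on $\Sigma(\R)\setminus\Sigma_-$, with finitely many exceptions.

\begin{lemma}
\label{lemm:Signs}
After replacing $N$ by $\beta_eN$ for a suitable $e=e^\sigma\neq0$ and enlarging $\Lambda$, the pencil $N$ is still hermitian and all regular zeros of the families $\widetilde N_P$ have positive type.
\end{lemma}
\begin{proof}
Let $\Sigma_-$ be the set of $P\in\Sigma(\R)$ with $\lambda=t(P)\in\R\setminus\Lambda$ for which there exist $X\in\Omega$, of some size $n$, and $\zeta\in U_P\otimes\C^n$ such that
\begin{align*}
N(\lambda,X)\zeta=0,\qquad\zeta^*\dot N(\lambda,X)\zeta<0.
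\end{align*}
These conditions survive the compression of $X$ to the span of the components $\zeta_a$. So it suffices to consider $n$ at most the size of $N$, and $\Sigma_-$ is semialgebraic by the Tarski--Seidenberg theorem.

A regular zero of negative type lies in $\Sigma_-$ by definition. A regular zero of positive type lies outside $\Sigma_-$ by Proposition \ref{prop:Signature}. Take $e$ as in the theorem of Witt and add the images of the exceptional points to $\Lambda$. Since $\beta_e=\alpha_e^*$, the pencil $\beta_eN=N\alpha_e$ is hermitian. Its blocks are $e(P)\widetilde N_P$, so each type is multiplied by $e(P)$.
\end{proof}

\subsection{Residues}
\label{sec:Residues}

Consider the matrix
\begin{align*}
R(t)=\Gamma\,N^{-1}\,\Gamma^*,\qquad R^*=R.
\end{align*}
The matrices $N$ and $N^0$ inverted here are invertible over $\F$ at some complex value of $t$. Hence they are invertible over the skew field $\F(t)$. So $R$ has a Laurent expansion with coefficients in $Mat_k(\F)$ at each point of $\C\cup\{\infty\}$, and we can define
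\begin{align}
T=-\sum_{a\in\Lambda\cup\{\infty\}}\Res_aR(t)\,dt\;\in Mat_k(\F).
\label{eq:T}
\end{align}

These residues commute with evaluation at generic $X$. Indeed, let $s$ be a local parameter at $a$, and let $J$ be one of the inverted matrices. A long enough truncation $J'$ of $J^{-1}$ satisfies $JJ'=1+O(s^j)$ with $j$ as large as we wish. This relation involves finitely many elements of $\F$, so it holds at generic $X$. It shows that $J'(X)$ agrees with $J(X)^{-1}$ to any prescribed order.

By the residue theorem, for generic $X$
\begin{align}
T(X)=\sum_{\lambda\in\C\setminus\Lambda}\Res_\lambda R(t,X)\,dt.
\label{eq:TX}
\end{align}
The poles in (\ref{eq:TX}) are zeros of $\det N(\,\cdot\,,X)$, hence they are real.

\begin{proof}[Proof of Proposition \ref{prop:Key}]
We check that (\ref{eq:T}) has the three required properties.

\textit{Positivity.} Fix a generic $X$, a pole $\lambda_0\notin\Lambda$ and a small disc $\Delta$ around it. Put $\varphi_P(t)=\Gamma(t,X)A_P(t)$. We have $N^{-1}=A(A^*NA)^{-1}A^*$, and the blocks with $\sigma P\neq P$ have holomorphic inverses. So the residue at $\lambda_0$ is the sum over the real branches of
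\begin{align}
\frac1{2\pi i}\oint_{\partial\Delta}\varphi_P(t)\,\widetilde N_P(t,X)^{-1}\,\varphi_P(\bar t)^*\,dt.
\label{eq:Contour}
\end{align}
The integral does not change if we replace $X$ by $X\oplus Z^{\oplus j}$ in $\widetilde N_P$ and extend $\varphi_P$ by zero. Keeping this $\varphi_P$ fixed, we then pass to the tuple $Y$ of Lemma \ref{lemm:Regular}. The integral changes by $O(\delta)$, uniformly in $j$. At $Y$ it is a sum over regular zeros $\lambda$, with kernel vectors $\xi$, of the terms
\begin{align}
\frac{\big(\varphi_P(\lambda)\xi\big)\big(\varphi_P(\lambda)\xi\big)^*}{\tau(\xi)}.
\label{eq:RankOne}
\end{align}
They are positive semidefinite by Lemma \ref{lemm:Signs}. Letting $\delta\rightarrow0$, we see that (\ref{eq:Contour}) is positive semidefinite. So $T$ is positive.

\textit{Intertwining.} By (\ref{eq:Intertwining}), the matrix $(t-F)R=\Gamma'\Gamma^*$ evaluated at $X$ is holomorphic outside $\Lambda$. Therefore
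\begin{align*}
F(X)T(X)=\sum_{\lambda\in\R\setminus\Lambda}\Res_\lambda tR(t,X)\,dt.
\end{align*}
The right side is hermitian, because $R(t,X)$ is hermitian for real $t$. Hence $FT=(FT)^*=TF^*$.

\textit{Nonvanishing.} Apply Lemma \ref{lemm:Regular} to the tuple given by Lemma \ref{lemm:Moving}, taking $Z$ generic too. We get a tuple $Y$ with a regular zero outside $\Lambda$, necessarily on a real branch. Generic tuples are dense in the size of $Y$ and regular zeros persist, so we can assume that $Y$ is generic. In formula (\ref{eq:TX}) for $T(Y)$ this zero contributes a term (\ref{eq:RankOne}), which is nonzero by (\ref{eq:Injective}). All other contributions are positive semidefinite, so $T(Y)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}]
It remains to prove (a)$\Rightarrow$(b). Take $T$ from Proposition \ref{prop:Key} and write
\begin{align*}
T=Q\begin{pmatrix}T_1&0\\0&0\end{pmatrix}Q^*,\qquad Q^{-1}FQ=\begin{pmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{pmatrix},
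\end{align*}
with $Q\in GL_k(\F)$ and $T_1$ diagonal, invertible and of nonzero size. The relation $FT=TF^*$ gives $F_{21}=0$ and $F_{11}T_1=T_1F_{11}^*$. So $S_1=T_1^{-1}$ is a diagonal symmetrizer of $F_{11}$. Its diagonal entries are positive, hence of the form (\ref{eq:QuadraticModule}). The smaller matrix $F_{22}$ is hyperbolic, and we conclude by induction on $k$.
\end{proof}

\section{Examples of hyperbolic matrices}
\label{sec:Examples}

\begin{example}
The matrix $\left(\begin{smallmatrix}x_1&1\\0&x_1\end{smallmatrix}\right)$ is hyperbolic, and none of its values is diagonalizable. So the triangular form in Theorem \ref{th:Main} cannot be replaced by a single symmetrizer.
\end{example}

\begin{example}
The element $x_1x_2$ takes real values at real scalars, but has eigenvalues $\pm i$ at a pair of Pauli matrices. On the cone of positive definite tuples it is hyperbolic, with symmetrizer $x_2$. Thus both the use of all matrix sizes and the choice of $\Omega$ matter.
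\end{example}

\begin{example}
Let $M=1$ and $f=x_1^2x_2$. The element $s=x_2$ satisfies $sf=f^*s$, but it is indefinite. If $f(X)v=\lambda v$, then
\begin{align*}
\lambda\,v^*X_2v=\|X_1X_2v\|^2,
\end{align*}
so for $\lambda\neq0$ the sign of the form is the sign of $\lambda$. Multiplication by the function $t$ corrects it, as in Lemma \ref{lemm:Signs}, and gives the symmetrizer $sf=(x_1x_2)^*(x_1x_2)$.
\end{example}

\begin{example}
Let $b=b^*$, and let $c\neq0$ be positive. The companion matrix of $t^2+bt-c$ is symmetrizable:
\begin{align*}
F=\begin{pmatrix}0&1\\c&-b\end{pmatrix},\qquad S=\begin{pmatrix}c&0\\0&1\end{pmatrix},\qquad SF=\begin{pmatrix}0&c\\c&-b\end{pmatrix}.
\end{align*}
Take $b=0$ and $c=a(x_1)$, where $a$ is a real polynomial of degree $2\gamma+2$ which is positive on $\R$ and has no multiple roots. Then the pencils $N_P$ are $x_1-u$, indexed by the points of the curve $t^2=a(u)$. So spectral curves of every genus $\gamma$ occur already for $2\times2$ polynomial matrices.
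\end{example}

\section{Conclusion and discussion}

We have shown that a matrix of noncommutative rational functions has real spectrum on a free spectrahedron only for the evident reason: up to triangularization it is self-adjoint with respect to a sum of weighted squares.

We end with two limitations of the result.

\subsection*{Size of the certificates}

Our symmetrizers are rational functions, and we give no bound on their complexity. Such a bound would have to control the function $e$ of Lemma \ref{lemm:Signs}, and so the genus of $\Sigma$ and the number of sign changes on its real ovals.

\subsection*{Spectrum in a half-plane}

One can ask whether every matrix with spectrum in the closed left half-plane is triangularizable with blocks which admit a positive rational solution of the Lyapunov inequality $SF+F^*S\preceq0$. We do not prove this. The self-duality of Lemma \ref{lemm:SelfDual} uses the fact that eigenvalues move along a line, and it is not available when they fill an open region.

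\end{document}
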